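# Limit Sets of Minimum Action Curves and the Escape from Chaotic Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum action curves of large deviation theory that lead from an arbitrary attractor to the boundary of its basin. They exist in every dimension if infinite length is allowed. Our main result is that in three dimensions they are never chaotic: for every $C^2$ drift, with no assumption of hyperbolicity, dissipation or genericity, both limit sets of such a curve have zero topological entropy. We then give conditions under which a limit set is a single periodic orbit. For dissipative planar maps and driven oscillators these conditions allow non-hyperbolic attractors. In particular, every optimal escape path from the classical Hénon attractor originates on an orbit of period one or two.

# Part I. Results

## 1 Introduction

**Minimum Action Curves.** For small $\varepsilon$, the solution of
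$$dX_t=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dW_t$$
stays near an attractor of $\dot x=b(x)$ for an exponentially long time. Large deviation theory [11] describes its eventual escape by the curve of least action from the attractor to the boundary of its basin.

Heymann [14] proved that such curves exist under conditions on the flowlines of $b$, and that they reach the separatrix at an equilibrium. His conditions fail at recurrent flowlines. For a limit cycle he showed that no curve in his class is a minimizer, and he announced that an infinite spiral takes its place. This leaves open how a minimum action curve begins on a chaotic attractor, and how it ends on a fractal basin boundary.

**Escape from Chaotic Attractors.** These questions have been studied by simulation and experiment, following early work on quasipotentials of fractal sets [12]. The optimal path was seen to start on a saddle cycle in a driven oscillator [17, 19], to follow the manifolds of the equilibrium in the Lorenz system [3], and to reach a fractal boundary at a periodic orbit [22]. Kraut and Grebogi [18] found instead that for the Hénon and Ikeda maps it is determined by a homoclinic tangency. Khovanov [16, Section 7, Problem 2] lists the choice between these two origins as an open problem.

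**Properties of Minimum Action Curves.** After an existence result (Theorem 1) we prove the following.

- In three dimensions both limit sets of a minimum action curve have zero entropy, however chaotic the attractor and the boundary are (Theorem 2). This is false in four dimensions.
- A limit set that is hyperbolic is one equilibrium or one periodic orbit. The same holds for the escape from Lorenz attractors with dense separatrices (Theorem 3).
- For dissipative planar maps and driven oscillators, the optimal path originates on a periodic orbit if the attractor has a periodic prime end and finitely many periodic orbits are nondegenerate (Theorem 4). The first condition is automatic for orientation-reversing maps, such as the Hénon map of [18].

Under the hypotheses of Theorem 4, Khovanov's question is therefore decided in favor of periodic orbits. The path may pass a tangency on its way out, but it does not originate there.

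**Methods and Earlier Ideas.** A minimizer cannot touch the attractor, so the unstable manifolds in the attractor act as walls for it. The key new step (Lemma 3) is that a minimizer caught between two nearby walls cannot cross a stable manifold either.

The remaining ingredients have precedents. Theorem 1 uses a compactness argument familiar from Aubry–Mather theory [9]. Rectangles of invariant manifolds around typical points are standard in Pesin theory; compare [10]. The treatment of fixed prime ends goes back to Cartwright and Littlewood [8], and their relation to accessible saddles is studied in [1, 2]. Those works concern true orbits, whereas a minimum action curve is only an asymptotic pseudo-orbit.

**The Structure of This Paper.** Part I states the results. Part II proves them, assuming Lemma 3. Part III proves that lemma.

**Notation.** The state space $D\subset\mathbb R^n$ is open, and the drift $b\in C^2(D,\mathbb R^n)$ has a complete flow $\psi_t$. Curves are locally absolutely continuous, and for a curve $\gamma$ we write $v:=\dot\gamma-b(\gamma)$. The constant $C$ may change from line to line.

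## 2 Existence of Minimum Action Curves

### 2.1 The Class of Actions

For $L\colon D\times\mathbb R^n\to[0,\infty]$ let $S(\gamma):=\int L(\gamma,\dot\gamma)\,dt$. Let $V(A_1,A_2)$ be the infimum of $S$ over all curves that lead from $A_1$ to $A_2$ in finite time.

**Definition 1.** We call $L$ *admissible* if it is lower semicontinuous, convex and locally uniformly superlinear in the velocity, and if for every compact $K\subset D$ there are $c,C>0$ such that for $x\in K$:

- (L1) $L(x,b(x))=0$ and $L(x,b(x)+v)\ge c\min(|v|,|v|^2)$ for all $v$;
- (L2) $V(Z,x)+V(x,Z)\le C\operatorname{dist}(x,Z)^2$ for every closed invariant set $Z$ with $\operatorname{dist}(x,Z)\le c$.

We assume throughout that $L$ is admissible.

**Example 1: Geometric actions.** Take an action in the class $\mathcal H_0$ of [14], such as that of a nondegenerate diffusion, and let $L$ be the Legendre transform of its Hamiltonian. By [14, Lemma 10], $V$ is the infimum of the geometric action. Taylor expansion of the Hamiltonian gives (L1) and $L(x,b(x)+v)\le C|v|^2$. If $x'\in Z$ is nearest to $x$, the curves $\psi_{t-1}(x')+t(x-x')$ and $\psi_t(x')+(1-t)(x-x')$, $0\le t\le1$, then give (L2).

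**Example 2: Driven oscillators.** Consider $\ddot q=F(q,\dot q,t)+\sqrt\varepsilon\,\dot W$ with $F$ of period one in $t$. Its state space $\mathbb R^2\times\mathbb R/\mathbb Z$ embeds as an open subset of $\mathbb R^3$. Here $L=\frac12(\ddot q-F)^2$ on curves of the form $(q,\dot q,t)$, and $L=\infty$ otherwise. To obtain (L2), choose $x'\in Z$ with the same phase as $x$ and add a cubic polynomial to the $q$-component of its orbit.

### 2.2 Instantons, Existence Theorem

An *attractor* is a compact invariant set $\Lambda$ that attracts a neighborhood uniformly. It need not be transitive. Let $\mathcal B$ be its basin, and put $X:=D\setminus\mathcal B$ and $\Delta:=V(\Lambda,X)$. We assume $\Delta<\infty$.

**Definition 2.** An *instanton* is a curve $\gamma\colon\mathbb R\to D$ with relatively compact image and $S(\gamma)=\Delta$ that tends to $\Lambda$ as $t\to-\infty$ and to $X$ as $t\to+\infty$. Its limit sets at $\mp\infty$ are denoted by $\Omega^\mp$.

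**Theorem 1 (Existence Theorem).** *If $V(\Lambda,X)$ has a minimizing sequence contained in a compact subset of $D$, then an instanton exists. No instanton meets $\Lambda$ or $X$.*

*Proof.* See Part II, Section 5.2.

When $\partial\mathcal B$ is a limit cycle, this is the spiral announced in [14].

## 3 Properties of Minimum Action Curves

### 3.1 Instantons Are Not Chaotic

**Theorem 2.** *Let $n=3$, and let $\Omega$ be either limit set of an instanton.*

*(i) Every ergodic invariant measure on $\Omega$ that has a positive and a negative Lyapunov exponent is carried by an equilibrium or a periodic orbit.*

*(ii) The flow on $\Omega$ has zero topological entropy.*

*Proof.* See Part II, Section 5.4.

**Example 3: Four dimensions.** Let $b_0$ be a drift on $\mathbb R^3$ whose global attractor $\Lambda_0$ contains a horseshoe. Take $b(x,z)=(b_0(x),z^3-z)$, $L=\frac12|v|^2$ and $\Lambda=\Lambda_0\times\{0\}$. If $x(t)$ is any orbit in $\Lambda_0$ and $\dot z=z-z^3$ with $0<z<1$, then $(x(t),z(t))$ is an instanton. Its limit sets can therefore have positive entropy.

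### 3.2 Convergence to a Single Orbit

Zero entropy cannot be improved to periodicity in general. If $\Lambda$ is a torus with an irrational flow, then $\Omega^-=\Lambda$. We do have the following criteria. A *separatrix* of a saddle cycle $P$ is a component of $W^s(P)\setminus P$ or of $W^u(P)\setminus P$.

**Theorem 3.** *Let $n=3$, and let $\Omega$ be either limit set of an instanton.*

*(i) Suppose that $\Omega$ contains a hyperbolic saddle cycle $P$, and that every separatrix of $P$ that meets $\Omega$ contains a transverse homoclinic orbit. Then $\Omega=P$.*

*(ii) If $\Omega$ is a hyperbolic set, then it is an equilibrium or a periodic orbit.*

*(iii) Suppose that $\Lambda$ is a singular hyperbolic attractor, for instance a geometric Lorenz attractor, and that the unstable separatrices of its equilibria are each dense in $\Lambda$. Then $\Omega^-$ is an equilibrium or a periodic orbit.*

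*Proof.* See Part II, Section 5.5.

Part (ii) applies to both ends of every instanton whenever the chain recurrent set of $b$ is hyperbolic.

### 3.3 The Origin of the Optimal Path

Let $f$ be a $C^1$ diffeomorphism of $\mathbb R^2$. Let $N$ be a closed topological disc with $f(N)\subset\operatorname{int}N$ and $|\det Df|<1$ on $N$, and put $A:=\bigcap_{j\ge0}f^j(N)$. We assume that $A$ is not a point. Then $f$ induces a homeomorphism of the circle of prime ends of the complement of $A$. If $f$ preserves orientation, its rotation number is the *prime end rotation number* $\rho(A)$.

**Definition 3.** A sequence $(x_k)_{k\le0}$ in $\mathbb R^2\setminus A$ is *escaping* if it tends to $A$ as $k\to-\infty$, and if $f(x_{k-1})$ is joined to $x_k$ by a path $\sigma_k\subset\mathbb R^2\setminus A$ with $\operatorname{diam}\sigma_k\to0$.

**Theorem 4.** *Assume one of the following.*

*(a) The map $f$ preserves orientation, and $\rho(A)$ is rational with denominator $m$. The fixed points of $f^m$ in $A$ are hyperbolic, and their stable and unstable manifolds meet only transversally.*

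*(b) The map $f$ reverses orientation, $m=2$, and the fixed points of $f^2$ in $A$ are hyperbolic.*

*Then every escaping sequence converges, as $k\to-\infty$, to a periodic orbit whose period divides $m$.*

*Proof.* See Part II, Section 6.

The limit is a saddle cycle, unless it is a sink contained in $A$. Nothing is assumed about the rest of $A$, which may contain tangencies and infinitely many sinks. The number $\rho(A)$ is rational, for instance, if some saddle cycle in $A$ has a stable separatrix that misses $A$. The other conditions in (a) hold for every Kupka–Smale map.

**Corollary 1 (Driven planar systems).** *Let $b=(\beta(x,\phi),1)$ on $\mathbb R^2\times\mathbb R/\mathbb Z$, with a period map $f$ that satisfies (a). Let $\Lambda$ be the union of the orbits through $A$. Then for every instanton, $\Omega^-$ is a periodic orbit.*

*Proof.* By Lemma 1 below, $\gamma$ misses $\Lambda$ and $\int_{t-1}^t|v|\to0$ as $t\to-\infty$. Lift the phase to a function $\phi(t)\in\mathbb R$, and for very negative $k$ let $t_k$ be the first time with $\phi=k$. Then $t_k-t_{k-1}\to1$. The paths $\sigma_k(t):=\psi_{k-\phi(t)}(\gamma(t))$, $t_{k-1}\le t\le t_k$, show that $(\gamma(t_k))$ is escaping. ∎

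For a noisy map, an *optimal path* to $x_0\notin A$ minimizes $\frac12\sum_{k\le0}|v_k|^2$, where $v_k:=x_k-f(x_{k-1})$, among the sequences that tend to $A$ and end at $x_0$.

**Corollary 2 (Noisy maps).** *Under (a) or (b), every optimal path originates on a periodic orbit whose period divides $m$.*

*Proof.* Suppose that a segment $[f(x_{k-1}),x_k]$ contains a point $y\in A$. Replacing $x_{k-1},x_{k-2},\dots$ by the preimages of $y$ does not increase the action. We obtain an optimal path with $v_j=0$ for all $j<k$. The Euler–Lagrange equations $v_j=Df(x_j)^Tv_{j+1}$ then force all $v_j$ to vanish, which contradicts $x_0\notin A$. So the segments miss $A$, and they serve as the paths $\sigma_k$. ∎

**Example 4: The Hénon map.** The map $f(x,y)=(a-x^2+\beta y,\,x)$ with $0<\beta<1$ contracts area and reverses orientation. Its orbits of period at most two are hyperbolic unless
$$a\in\Big\{-\tfrac14(1-\beta)^2,\ \ \tfrac34(1-\beta)^2,\ \ (1-\beta)^2+\tfrac14(1+\beta)^2\Big\}.$$
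For all other parameters and every trapping disc, all optimal paths originate on a fixed point or on the orbit of period two. This includes the classical case $a=1.4$, $\beta=0.3$ with the trapping quadrilateral of [13].

## 4 Conclusions

In three dimensions, the only hyperbolic recurrent motions that a minimum action curve can approach in the measure-theoretic sense are equilibria and periodic orbits. This is a restriction imposed by the drift, and it holds for every admissible noise.

**Future Work, Open Problems.** We have not proved that $\rho(A)$ is rational for a dense set of orientation-preserving maps. That would extend Theorem 4 (a) to a dense set of systems. When $\rho(A)$ is irrational, Theorems 2 and 3 still apply to driven oscillators, but we do not identify the limit set in general.

# Part II. Proofs

## 5 Proofs of Theorems 1–3

### 5.1 Escape Curves

The next definition lets us treat both ends of an instanton at once.

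**Definition 4.** A closed invariant set $Z\subset D$ is *attracting* if it has an open neighborhood $O$ such that, for every compact $K\subset D\setminus Z$, we have $\psi_\theta(O)\cap K=\varnothing$ for all large $\theta$.

An *escape curve* from such a set is a curve $\gamma\colon(-\infty,0]\to D\setminus Z$, with image relatively compact in $D$, that tends to $Z$ as $t\to-\infty$ and satisfies
$$\nu(t):=\sup_{t'\le t}\int_{t'-1}^{t'}|v|\ \le\ C\operatorname{dist}(\gamma(t),Z).\tag{5.1}$$

If $Z$ is attracting, then
$$y\notin Z\quad\Longrightarrow\quad\overline{\{\psi_{-\theta}(y):\theta\ge-1\}}\cap Z=\varnothing.\tag{5.2}$$
Hence $Z$ contains the unstable manifolds of the points of its compact invariant subsets.

Since $\nu(t)\to0$, Gronwall's inequality shows that an escape curve follows the flow more and more closely on time intervals of any fixed length. Its limit set is therefore compact, connected, invariant and internally chain transitive [6]. By (L1), the same holds at either end of any relatively compact curve of finite action.

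**Lemma 1.** *An instanton $\gamma$ misses $\Lambda\cup X$. For $t\le0$, the curve $\gamma(t)$ is an escape curve from $\Lambda$ for the drift $b$, and $\gamma(-t)$ is an escape curve from $X$ for the drift $-b$.*

*Proof.* Let $N'\subset\mathcal B$ be a compact neighborhood of $\Lambda$. Compact subsets of $\mathcal B$ are attracted uniformly. So $\Lambda$ is attracting for $b$ with $O=\operatorname{int}N'$, and $X$ is attracting for $-b$ with $O=D\setminus N'$.

Let $E(t)$ be the action of $\gamma$ on $(-\infty,t]$. By (L2), the remaining action $\Delta-E(t)$ is at least $V(\gamma(t),X)$. Since $\Delta\le V(\Lambda,\gamma(t))+V(\gamma(t),X)$, we get $E(t)\le V(\Lambda,\gamma(t))$. Together with (L2) and $E\le\Delta$, this gives
$$E(t)\le C\operatorname{dist}(\gamma(t),\Lambda)^2.\tag{5.3}$$
By (L1) and the Cauchy–Schwarz inequality,
$$\int_{t_0}^t|v|\le C\Big(\sqrt{(t-t_0)E(t)}+E(t)\Big).\tag{5.4}$$
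These two estimates imply (5.1).

Suppose that $\gamma$ meets $\Lambda$, for the last time at $t_0$. Then $E(t_0)=0$. For $t$ slightly larger than $t_0$, Gronwall's inequality gives $\operatorname{dist}(\gamma(t),\Lambda)\le C\int_{t_0}^t|v|$. By (5.3) and (5.4),
$$E(t)\le C\big(t-t_0+E(t)\big)E(t).$$
So $E(t)=0$, and $\gamma$ follows the flow in $\Lambda$ beyond $t_0$. This is a contradiction. The statements about $X$ follow by reversing time. ∎

### 5.2 Proof of Theorem 1

We have $\Delta>0$. Indeed, choose $T$ with $\psi_T(N')\subset\operatorname{int}N'$. By (5.4) and Gronwall's inequality, a curve of small action that starts in $N'$ stays in $\mathcal B$ for time $T$ and is then in $N'$ again. So it never reaches $X$.

Let $\gamma_j\colon[T_j^-,T_j^+]\to K$ be the minimizing sequence. Shift time so that half of the action is spent before time $0$, and extend the curves by the flow. By Tonelli's compactness and lower semicontinuity theorem, a subsequence converges locally uniformly to a curve $\gamma$ with $S(\gamma)\le\Delta$. We may assume $T_j^\pm\to T^\pm\in[-\infty,\infty]$.

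For $t\le0$ we have $V(\gamma_j(t),X)\ge\Delta-\frac12S(\gamma_j)\to\frac12\Delta$. By (L2), $\gamma$ stays a fixed distance from $X$ for $t\le0$. Likewise it stays a fixed distance from $\Lambda$ for $t\ge0$.

If $T^-=-\infty$, the backward limit set is a compact invariant subset of $\mathcal B$, so it lies in $\Lambda$. If $T^+=\infty$, the forward limit set is compact, invariant and disjoint from $\Lambda$, so it lies in $X$. At a finite $T^\mp$ the curve is in $\Lambda$ or $X$, respectively. In all cases $\gamma$ leads from $\Lambda$ to $X$, and (L2) gives $S(\gamma)=\Delta$. The last paragraph of the proof of Lemma 1 now excludes finite $T^\pm$. Thus $\gamma\subset K$ is an instanton. The second assertion is part of Lemma 1. ∎

### 5.3 Gates and Cages

In Sections 5.3–5.5 we take $n=3$. By Lemma 1 it suffices to consider an escape curve $\gamma$ from an attracting set $Z$, with limit set $\Omega$.

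**Definition 5.** Let $y\in Z$ have a relatively compact forward orbit, and write $y_k:=\psi_k(y)$. We call $y$ *regular* if there are vectors $e^s,e^u$ and numbers $0<\lambda_0<1<\kappa_0$ such that the matrices
$$M_k=\big(e_k^s,\,e_k^u,\,b(y_k)\big):=\big(\lambda_0^{-k}D\psi_k(y)e^s,\ \kappa_0^{-k}D\psi_k(y)e^u,\ b(y_k)\big)$$
are invertible, with $\|M_k^{\pm1}\|=e^{o(k)}$. An interior point of a $C^1$ arc $J\subset Z$ is a *gate* of $J$ if it is regular with $e^u$ tangent to $J$.

Points of saddle cycles are regular. By Oseledets' theorem, so are almost all points of an ergodic measure on $\Omega$ that has exponents of both signs and is not carried by an equilibrium.

**Lemma 2.** *Let $y'$ be regular, let $y\in Z$, and suppose that $|y_k-y'_k|$ decays exponentially. Then $y$ is regular. The vectors $e$ with $\sup_k|D\psi_k(y)e|<\infty$ form a plane, and any vector outside this plane can serve as $e^u$.*

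*Proof.* Let $M'_k$ be the matrices of $y'$, and let $\Gamma:=\operatorname{diag}(\lambda_0,\kappa_0,1)$. Then $(M'_{k+1})^{-1}D\psi_1(y_k)M'_k=\Gamma+B_k$ with $B_k$ exponentially small. The discrete Levinson theorem [7] states that an invertible, summable perturbation of a constant diagonal system with distinct positive entries has a fundamental matrix $(I+o(1))\Gamma^k$. Take $e^s$ and $e^u$ from its first two columns. Since $b(y_k)-b(y'_k)$ is exponentially small, $M_k=M'_k(I+o(1))$.

The plane is spanned by $e^s$ and $b(y)$. For $e$ outside it, $\kappa_0^{-k}D\psi_k(y)e$ is a fixed nonzero multiple of $e^u_k$, up to an exponentially small error. ∎

**Lemma 3 (Cage Lemma).** *Let $\Sigma$ be a planar disc transverse to $b$, with $C^1$ coordinates $(s,u)$. Let $I$ be a compact interval such that $J:=\{0\}\times I$ lies in $Z$ and in the interior of $\Sigma$. Let $x\in J$ lie strictly between two gates of $J$. Then there is $a>0$ with the following property.*

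*If $g_\pm\colon I\to[-a,a]$ are continuous and their graphs lie in $Z$, then there is no sequence $t_i\to-\infty$ with*
$$\gamma(t_i)\in\{g_-(u)<s<g_+(u)\}\subset\Sigma\qquad\text{and}\qquad\gamma(t_i)\to x.$$

*Proof.* See Part III.

### 5.4 Proof of Theorem 2

(i) Suppose that $\mu$ is an ergodic measure on $\Omega$ with exponents of both signs, carried neither by an equilibrium nor by a periodic orbit. Its third exponent is zero and belongs to the direction $b$.

*Step 1: Local invariant manifolds.* Pesin's stable manifold theorem [5, 21] gives, through $\mu$-almost every $y$, two $C^1$ arcs $W^s(y)$ and $W^u(y)$. They depend measurably on $y$ and are tangent to the Oseledets directions. They are contracted exponentially, together with their tangent vectors, in forward and backward time respectively. By (5.2), $W^u(y)\subset Z$.

By Lusin's theorem there is a compact set $G\subset\Omega$ of regular points, with $\mu(G)>0$, on which these arcs vary continuously in $C^1$. Choose $x_0$ in the support of $\mu|_G$. Let $\Sigma$ be a small disc through $x_0$, with linear coordinates $(s,u)$ along the two Oseledets directions, and let $\pi$ be the local projection to $\Sigma$ along the flow.

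Choose a small interval $I=[-r,r]$, and then intersect $G$ with a small closed neighborhood of $x_0$. For $y\in G$, the arcs $\pi W^u(y)$ and $\pi W^s(y)$ now contain graphs
$$s=g_y(u)\qquad\text{and}\qquad u=h_y(s)$$
over $I$. These pass through $\pi y$, have slopes at most $\frac14$ and values in $\frac12I$, and depend continuously on $y$. The graphs of the $g_y$ lie in $Z$.

*Step 2: Single leaves have measure zero.* Fix $x\in G$, and let $W$ be the set of points whose forward orbits approach that of $x$ exponentially. If the graphs of $h_y$ and $h_x$ meet, then $y\in\psi_{[-1,1]}(W)$.

Suppose that this last set had positive measure. By Poincaré recurrence there would be a $\mu$-generic point $w\in W$ and $T>0$ with $\psi_T(w)\in W$. Then $\sum_k|\psi_{(k+1)T}(w)-\psi_{kT}(w)|<\infty$, so $\psi_{kT}(w)$ converges to a fixed point of $\psi_T$. The orbit of that point would carry $\mu$, contrary to our assumption.

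So the graph of $h_y$ is disjoint from that of $h_x$ for almost every $y\in G$. Reversing time gives the same for $g_y$ and $g_x$.

*Step 3: The cage.* Let $B$ range over a countable basis of open sets. By Step 2, the distributions of $g_y(0)$ and $h_y(0)$ under $\mu|_{G\cap B}$ have no atoms. So for almost every $x\in G\cap B$ they put positive mass on both sides of $g_x(0)$ and $h_x(0)$, respectively. Using Step 2 again, we find $x\in G$ such that each of the four inequalities
$$g_y>g_x,\qquad g_y<g_x,\qquad h_y>h_x,\qquad h_y<h_x$$
holds on all of $I$ for some $y\in G$ arbitrarily close to $x$.

Let $J$ be the graph of $g_x$. The last two inequalities give stable graphs that cross $J$ transversally, one on each side of $\pi x$. By Lemma 2, the crossing points are gates. Apply Lemma 3 at $\pi x$ in the coordinates $(s-g_x(u),u)$. The first two inequalities provide graphs $g_-<0<g_+$ in $Z$ with $|g_\pm|\le a$.

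But $\pi x\in\Omega$, so $\gamma$ crosses $\Sigma$ at times $t_i\to-\infty$ in points that converge to $\pi x$. This contradicts Lemma 3.

(ii) If the entropy were positive, the variational principle would give an ergodic measure of positive entropy on $\Omega$. By Ruelle's inequality for $\psi_1$ and $\psi_{-1}$ [5], it would have exponents of both signs. This contradicts (i). ∎

### 5.5 Proof of Theorem 3

(i) Take a planar section $\Sigma$ at a point $p\in P$. Choose $C^1$ coordinates in which the local stable manifold is the $s$-axis and the local unstable manifold is the $u$-axis. Let $F$ be the second return map, whose eigenvalues are positive. On each half-axis that meets $\Omega$, choose a transverse homoclinic point. Let $B$ be a much smaller box around $p$.

Suppose that $\Omega\ne P$. If $B$ is small enough, then at arbitrarily early times $\gamma$ makes arbitrarily long finite runs of consecutive second returns to $B$. Along a sequence of such runs, the first points converge to a point $z\in\Omega\setminus\{p\}$ on the $s$-axis, and the last points to a point $x\in\Omega\setminus\{p\}$ on the $u$-axis.

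Since $\gamma$ cannot cross $W^u(P)\subset Z$, the sign of $s$ is constant during each run. Say it is positive. Then $z$ lies on the positive $s$-axis, which therefore contains a transverse homoclinic point.

Let $J=\{0\}\times I$ contain in its interior both $p$ and the homoclinic point chosen beyond $x$. These are gates by Lemma 2. By the inclination lemma, $W^u(P)\cap\Sigma$ contains graphs $g_+$ over $I$ that are arbitrarily close to $J$ and have $g_+(0)>0$. They are positive on all of $I$, because $W^u(P)$ does not intersect itself. With $g_-=0$, the last points of the runs contradict Lemma 3.

(ii) Equilibria are isolated in a hyperbolic set, and $\Omega$ is connected. So we may assume that $\Omega$ contains no equilibrium. If its stable or unstable bundle is trivial, it is a periodic orbit. Otherwise Theorem 2, applied to any ergodic measure on $\Omega$, gives a saddle cycle $P\subset\Omega$.

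Let $z\in\Omega$ lie on a separatrix of $P$. Internal chain transitivity gives arbitrarily fine pseudo-orbits in $\Omega$ from $P$ to $P$ that contain the half-orbit joining $z$ to $P$. The shadowing theorem turns them into transverse homoclinic orbits on the same separatrix. Now (i) gives $\Omega=P$.

(iii) We use three facts about singular hyperbolic attractors [4]. They have positive entropy. Their equilibria are hyperbolic, with one-dimensional unstable manifolds. Their compact invariant subsets without equilibria are hyperbolic.

If $\Omega^-$ contains no equilibrium, apply (ii). If it properly contains an equilibrium, then a limit of exit points from a small neighborhood lies on an unstable separatrix, as in (i). By density $\Omega^-=\Lambda$, which contradicts Theorem 2. ∎

## 6 Proof of Theorem 4

### 6.1 Prime Ends

The domain $U:=(\mathbb R^2\cup\{\infty\})\setminus A$ is simply connected. Its prime end compactification $\hat U$ is a closed disc, and $f$ extends to a homeomorphism $\hat f$ of it.

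An *access* is a path in $U$ that converges to a point of $A$. A *crosscut* $c$ is an open arc in $U\setminus\{\infty\}$ whose two ends converge to points of $A$. It divides $U$ into two components, one on each side. Let $\mathcal V(c)$ be the one that does not contain $\infty$. We use two classical facts [20, Chapter 2].

- (P1) Paths in $U$ of small diameter have uniformly small diameter in $\hat U$. Every access converges to a prime end, and accesses to different points converge to different prime ends.
- (P2) The *principal points* of a prime end $\xi$ are the limits of crosscuts $c_i$ for which the sets $\mathcal V(c_i)$ are the traces on $U$ of a neighborhood basis of $\xi$. They form a nonempty continuum. If this is a single point, then $\xi$ is the limit of an access to that point.

In particular, let $\alpha$ be an access to $P$ with limit $\xi$. If crosscuts $c_i\to P$ satisfy $P\notin\bar c_i$, and $\alpha$ ends inside $\mathcal V(c_i)$, then by (P1) they define a neighborhood basis of $\xi$.

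Replace $f$ by $f^m$ and $(x_k)$ by $(x_{mk})$, which is escaping for $f^m$. It suffices to prove convergence to a fixed point. On the circle $\partial\hat U$, the map $\hat f$ now preserves orientation and has fixed points, so all its periodic points are fixed. By (P1), the distance from $\hat f(x_{k-1})$ to $x_k$ in $\hat U$ tends to zero. Hence the limit set $\hat\Omega\subset\partial\hat U$ of $(x_k)$ is invariant and internally chain transitive.

### 6.2 Fixed Prime Ends

*Step 1: The principal point.* Let $\xi\in\hat\Omega$ be fixed, and let $y=\lim c_i$ be a principal point. If $f(c_i)$ meets $c_i$ for infinitely many $i$, then $f(y)=y$.

Otherwise, for large $i$, the sets $\mathcal V(c_i)$ and $f\mathcal V(c_i)$ intersect and have disjoint crosscuts. So they are nested. They lie in $N$, where area decreases, and thus $f\mathcal V(c_i)\subset\mathcal V(c_i)$. There are $k_i\to-\infty$ with $x_{k_i-1}\in\mathcal V(c_i)$ and $x_{k_i}\notin\mathcal V(c_i)$. The path $\sigma_{k_i}$ meets both $f(c_i)$ and $c_i$. Hence again $f(y)=y$, and in this case also $x_{k_i}\to y$.

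Fixed points are isolated. By (P2), $\xi$ is therefore the limit of an access $\alpha$ to a fixed point $P=P(\xi)$. Since area decreases, $P$ is a sink or a saddle.

If $P$ is a sink, choose the $c_i$ on small ellipses around $P$ that $f$ maps strictly inside themselves. Then $f(c_i)\cap c_i=\varnothing$, so $x_{k_i}\to P$. Once the jumps are small, the sequence cannot leave such an ellipse. Thus $x_k\to P$, and we are done.

From now on all the points $P(\xi)$ are saddles. Replacing $f$ by $f^2$ and $(x_k)$ by $(x_{2k})$, we may assume that their eigenvalues are positive.

*Step 2: The neighborhood of a saddle.* By the Hartman–Grobman theorem there are continuous coordinates near $P$ in which $f(s,u)=(s/2,2u)$. We may rescale $s$ and $u$ freely. The axis $s=0$ lies in $A$, so we may assume that
$$\alpha\subset Y:=(0,1)\times(-1,1).$$
Call a quadrant $Y^\pm:=Y\cap\{\pm u>0\}$ *free* if it misses $A$ near $P$. After rescaling, a free quadrant lies in $U$.

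*Case I: the positive $s$-axis lies in $A$.* Then $\alpha$ lies in one quadrant, say $Y^+$. We claim that $Y^+$ is free.

Both $\alpha$ and $f(\alpha)$ converge to $\xi$, so both cross the crosscuts $c_i\to P$. Following $c_i$ and then $f(\alpha)$, we obtain paths $\beta_i\subset U\cap Y^+$ that join points $a_i\in\alpha$ to $f(a_i)$ and converge to $P$. Let $\alpha_i$ be the part of $\alpha$ from $a_1$ to $a_i$. The loop
$$\ell_i:=\beta_1+f(\alpha_i)-\beta_i-\alpha_i$$
lies in $U\cap Y^+$. Since $A$ is connected and contains $P$, the loop has winding number zero around every point of $A$.

The map $\Pi(s,u):=su\,\exp(2\pi\sqrt{-1}\log_2s)$ is a covering from the open quadrant onto $\mathbb C\setminus\{0\}$, with deck group generated by $f$. The loops $\Pi\beta_1$ and $\Pi\beta_i$ wind once around $0$ in the same direction, and $\Pi\ell_i=\Pi\beta_1-\Pi\beta_i$ as cycles. Suppose that $y\in Y^+$ satisfies
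$$\max|\Pi\beta_i|<|\Pi y|<\min|\Pi\beta_1|.$$
Then $\Pi\ell_i$ winds around $\Pi y$, so $\ell_i$ winds around some iterate of $y$. Hence $y\notin A$. Letting $i\to\infty$ proves the claim.

In this case the small corner rectangles of $Y^+$ define a neighborhood basis of $\xi$.

*Case II: the positive $s$-axis meets $U$.* Rescale so that $\{1\}\times[-1,1]\subset U$. Then all the segments $H_j:=\{2^{-j}\}\times[-1,1]$, $j\ge0$, lie in $U$. Every access to $P$ in $Y$ crosses them near the axis for large $j$, and so converges to $\xi$ by (P1).

Suppose that $Y^+$ is not free. Pulling points back by $f$, we see that $K:=[\frac12,1]\times[0,1]$ contains points of $A$ with arbitrarily small $u>0$. Since $A$ is a continuum, their components in $A\cap K$ reach $\partial K$, necessarily at $u=0$ or $u=1$. So $A\cap K$ meets the line $u=a$ for all small $a\ge0$. The same applies to $Y^-$. After rescaling and iterating we obtain:
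$$Y^\pm\text{ not free}\ \Longrightarrow\ A\text{ meets }(2^{-j-1},2^{-j})\times\{\pm a\}\ \text{ for all }j\ge0,\ 0\le a\le1.\tag{6.1}$$

Let $c=c(j,a)$ be the component of $U\cap\partial\big([0,2^{-j}]\times[-a,a]\big)$ that contains the side $s=2^{-j}$. Take $a$ small and then $j$ large. Then $\alpha$ starts outside $\mathcal V(c)$ and meets $c$ only on that side. So $\mathcal V(c)$ is the component adjacent to that side from $s<2^{-j}$, and it contains the end of $\alpha$. These sets define a neighborhood basis of $\xi$.

We have $f(c)=c(j+1,2a)$, and we claim that
$$f\mathcal V(c)\subset\mathcal V(c)\cup R,\tag{6.2}$$
where $R$ is the union of the rectangles $\{0<s\le2^{-j-1},\ a\le\pm u\le2a\}$ over the free quadrants $Y^\pm$. Indeed, the part of $c$ in $s>2^{-j-1}$ lies outside $\mathcal V(f(c))$. By (6.1), the rest of $c$ lies in the free quadrants, where it cuts these rectangles off $\mathcal V(f(c))$. What remains is connected, misses $c$ and contains the end of $\alpha$. This proves (6.2).

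In both cases we see that each saddle belongs to at most four fixed prime ends. So $\hat\Omega$ contains only finitely many fixed points.

### 6.3 Convergence

*Step 3: If $\hat\Omega=\{\xi\}$, then $x_k\to P$.* In Case I this is immediate. In Case II, let $G$ be the component of $U\cap Y$ that contains $\alpha$. For large $j$ it contains $H_j\cap Y$, and paths in $G$ can be shortcut along $H_j$ or next to it. So $G\cap\{s\le2^{-j}\}$ and $G\cap\{s>2^{-j}\}$ are connected. It follows that
$$G\cap\mathcal V(c(j,a))\subset\{s\le2^{-j}\},\qquad f^{-1}\big(G\cap\{s\le2^{-j}\}\big)\subset G.\tag{6.3}$$

Taking $c$ smaller and smaller, we find arbitrarily negative $k$ with $x_{k-1}\in\mathcal V(c)$ and $x_k\notin\mathcal V(c)$. By (6.2), $\sigma_k$ meets $c\cup R\subset G$. So these $x_k$ lie in $G$, close to $P$.

Now suppose that $k$ is very negative and that $x_k=(s_k,u_k)\in G$ with $|u_k|\le\frac12$. Since $x_k$ is close to $\xi$, the first inclusion in (6.3) shows that $s_k$ is small. Since $\sigma_k$ is short, the second gives $x_{k-1}\in G$, with
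$$|u_{k-1}|\le\tfrac12\big(|u_k|+o(1)\big).$$
By induction all earlier points lie in $G$. Hence $u_k\to0$, and $s_k\to0$ by (6.3).

*Step 4: $\hat\Omega$ is a single point.* Suppose not. Two or more fixed points cannot form a finite internally chain transitive set, so $\hat\Omega$ contains a point that is not fixed. A fine pseudo-orbit can return to that point only by going around the circle, and it passes close to every fixed point on the way. So $\hat\Omega$ contains all fixed points of the circle, these are finitely many, and $\hat f$ moves all the complementary arcs in the same direction.

Under (b) this is impossible, because $\hat f$ commutes with an orientation-reversing homeomorphism of the circle.

Under (a), every fixed prime end is repelling on exactly one side. It has a free quadrant. Otherwise $R=\varnothing$ in (6.2), and $c$ and $f(c)$ are a positive distance apart. The sequence could then not leave $\mathcal V(c)$ at early times, and $\hat\Omega$ would be a single point.

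The points of the unstable half-axis are accessible from this free quadrant. By (P1) their prime ends fill a one-sided neighborhood of the fixed prime end, and this is its repelling side.

Now fix one such $\xi$. In Case II only one quadrant can be free, since otherwise $\xi$ would be repelling on both sides. So in both cases, using (6.1) in Case II, there is a point $z\in A$ on the positive $s$-axis. It is accessible from the free quadrant. Its prime end is not fixed, so it converges under backward iteration to some fixed prime end $\xi'$, from the repelling side. By the preceding paragraph and (P1), $z\in W^u(P(\xi'))$.

By assumption, $W^u(P(\xi'))\subset A$ crosses $W^s(P(\xi))$ transversally at $z$. It therefore enters the free quadrant, which is a contradiction. ∎

# Part III. Proof of a Technical Lemma

## 7 Proof of Lemma 3

We pull $\gamma$ back to $\Sigma$ along the flow. The resulting path must leave the thin strip through the stable curve of a gate. We then follow it backward in time from that moment and show that it could not have come from $x$.

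### 7.1 Setting Things Up

*Step 1: Charts along the orbit of a gate.* Let $y$ be one of the two gates, with the data of Definition 5. Add a multiple of $b(y)$ to $e_0^s$ to make it tangent to $\Sigma$, leaving the $e_k^s$ with $k\ge1$ unchanged.

Put $\lambda:=\sqrt{\lambda_0}$, $\kappa:=\kappa_0/\lambda$ and $r_k:=r\lambda^k$. Use the maximum norm on $\mathbb R^2$, let $Q:=[-1,1]^2$, and for $z=(z^s,z^u)$ define
$$\Psi_k(z,\tau):=\psi_\tau\big(y_k+r_k(z^se_k^s+z^ue_k^u)\big).$$
Fix a small $\eta\in(0,\frac14)$ with
$$\tfrac12\lambda+\eta\le\tfrac12,\qquad\big(\tfrac12+\eta\big)/\kappa\le\tfrac12-\eta.\tag{7.1}$$

The flow has bounded second derivatives for bounded times near the orbit of $y$. So in these coordinates the nonlinear terms are at most $r_ke^{o(k)}$, which tends to zero uniformly in $k$ as $r\to0$. For small $r$ we therefore have
$$\|(D\Psi_k)^{-1}\|\le Cr_k^{-1}\|M_k^{-1}\|\quad\text{on }Q\times[-1,2].\tag{7.2}$$
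The implicit function theorem also gives $C^1$ maps $F_k$, and times $T_k$ with values in $[\frac12,\frac32]$, defined near $Q$, such that
$$\Psi_k(z,T_k(z))=\Psi_{k+1}(F_k(z),0),\qquad F_k(0)=0,\qquad\|DF_k-\operatorname{diag}(\lambda,\kappa)\|\le\eta.$$

Identify $Q$ with a subset of $\Sigma$ through $\Psi_0(\cdot,0)$. Write $z_j:=F_{j-1}\circ\dots\circ F_0(z)$, and let $Q_k$ be the set of $z$ with $z_0,\dots,z_k\in Q$. On $Q_k$ put $\Theta_k(z):=\sum_{j<k}T_j(z_j)$, so that
$$\psi_\theta(z)=\Psi_k\big(z_k,\theta-\Theta_k(z)\big).\tag{7.3}$$

Apply (7.1) forward to the $s$-coordinates and backward to the $u$-coordinates. For $z\in Q_k$ this gives
$$|z^s|\le\tfrac12,\ \ |z_k^u|\le\tfrac12\quad\Longrightarrow\quad z\in\operatorname{int}Q_k\ \text{ and }\ |z_j^u|\le\tfrac12-\eta\ \text{ for }j<k.\tag{7.4}$$

*Step 2: The stable curve.* For small $\eta$, the Hadamard–Perron theorem [15, Theorem 6.2.8] gives a $\frac12$-Lipschitz graph $c=\{z^u=h(z^s)\}$ across $Q$, with $h(0)=0$. It lies in every $Q_k$, and its points satisfy $|z_k|\le\lambda_1^k|z|$, where $\lambda_1:=\lambda+\eta<1$.

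Suppose that $\gamma(t)=\Psi_k(z_k,\tau)$ with $z\in c$, $|z|\le\delta$ and $\tau\in[-1,2]$. Since $\Psi_k(0,\tau)\in Z$, the estimate (5.1) gives $\nu(t)\le C\delta r_k\lambda_1^k\|M_k\|$. By (7.2), for all $j\le k$,
$$\nu(t)\,\|(D\Psi_j)^{-1}\|\le C\delta\lambda_1^k\|M_k\|\max_{i\le k}\|M_i^{-1}\|\le C\delta.$$
The last constant is independent of $k$, because the $M_k^{\pm1}$ grow subexponentially. We can thus fix $\delta\le\frac14$ such that in this situation
$$3\nu(t)\,\|(D\Psi_j)^{-1}\|\le\eta\quad\text{on }Q\times[-1,2]\text{ for all }j\le k.\tag{7.5}$$

*Step 3: The choice of $a$.* Carry out Steps 1 and 2 at both gates, obtaining squares $Q^\pm$ and curves $c^\pm$. Take $r$ so small that the squares miss $x$ and the ends of $J$, and that $J$ crosses each of them inside the cone $|z^s|\le\frac14|z^u|$.

The map $\Phi(p,\theta):=\psi_\theta(p)$ is a local diffeomorphism on $\Sigma\times\mathbb R$. Let $C_0$ bound $\|(D\Phi)^{-1}\|$ for $p$ near $J$ and $\theta\in[-1,0]$. Fix $t_*$ with $C_0\nu(t_*)<1$. Now choose $a$ so small that the strip $R:=[-a,a]\times I$ has these properties:

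- (R1) $R\subset O$, and $\psi_{-\theta}(\gamma(t_*))\notin R$ for all $\theta\ge-1$.
- (R2) $|z^s|\le\frac12$ on $R\cap Q^\pm$, and $|z|\le\delta$ on $R\cap c^\pm$.
- (R3) Every path in $R$ from a point near $x$ to $[-a,a]\times\partial I$ meets $c^-\cup c^+$.

Property (R1) can be achieved by (5.2). The other two can be achieved because $J$ meets $c^\pm$ only at the gate, where $z^u-h(z^s)$ changes sign.

### 7.2 Main Argument

Suppose that graphs $g_\pm$ and times $t_i$ as in Lemma 3 exist. Fix one of these times, $t'<t_*$, with $\gamma(t')$ close to $x$ and outside $Q^\pm$.

*Step 4: The pulled-back path reaches a stable curve.* Starting from $(\gamma(t'),0)$, lift $\gamma$ through $\Phi$:
$$\gamma(t)=\psi_{\theta(t)}(\zeta(t)),\qquad(\dot\zeta,\dot\theta)=(0,1)+(D\Phi)^{-1}v.$$
Consider times $t\le t_*$ before $\zeta$ meets $c^-\cup c^+$.

Since $Z$ is invariant and $\gamma$ misses it, $\zeta$ cannot meet the graphs of $g_\pm$. By (R3), $\zeta$ stays in $R$.

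Next, $\theta>-1$. Indeed, a passage of $\theta$ from $0$ to $-1$ within $[-1,0]$, of duration $T$, would give
$$-1\ge T-C_0\nu(t_*)(T+1)>-1.$$

Finally, $\theta$ is bounded above, because $R\subset O$ and $\gamma([t',t_*])$ is a compact set disjoint from $Z$.

So the lift stays in a compact set and can be continued. By (R1) it cannot be continued up to $t_*$ with $\zeta\in R$. Hence at some time $t''\in(t',t_*)$ the path $\zeta$ meets one of the stable curves. We use the charts of the corresponding gate.

Let $k\ge0$ be minimal with $\theta(t'')\le\Theta_{k+1}(\zeta(t''))$. By (R2) and (7.3), the estimate (7.5) holds for $t=t''$.

*Step 5: Going backward in time.* For $0\le j\le k$, let $(*_j)$ be the statement that at some time in $[t',t'']$
$$\zeta\in Q_j,\qquad|\zeta_j^u|\le\tfrac12-\eta,\qquad\tau:=\theta-\Theta_j(\zeta)\in\big(-1,\tfrac32\big].$$
Statement $(*_k)$ holds at $t''$.

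Assume $(*_j)$, and run time backward from there. While $\zeta\in\operatorname{int}Q_j$ and $\tau\in[-1,2]$, equation (7.3) gives
$$(\dot\zeta_j,\dot\tau)=(0,1)+(D\Psi_j)^{-1}v.$$
By (7.5), the last term contributes at most $\eta$ over three units of time. So during these three units, as long as $\tau\ge-1$, we have $|\zeta_j^u|\le\frac12$ and $\tau<2$. By (R2) and (7.4), $\zeta$ then stays in $\operatorname{int}Q_j$. In particular we do not reach the time $t'$, since $\zeta(t')\notin Q$.

Since $\tau$ decreases at unit speed up to a total error $\eta$, it reaches $-1$ within the three units, at a time in $(t',t'']$.

If $j\ge1$, then at this time $|\zeta_{j-1}^u|\le\frac12-\eta$ by (7.4), and
$$\theta-\Theta_{j-1}(\zeta)=T_{j-1}(\zeta_{j-1})-1\in\big[-\tfrac12,\tfrac12\big].$$
So $(*_{j-1})$ holds. By induction $(*_0)$ holds, and the same argument then gives a time at which $\theta=-1$. This contradicts Step 4. ∎
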